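\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lp}{\overline{\Lambda}_{+}}
\newcommand{\Fb}{\overline{F}}

\begin{document}

\title{A universal Darling--Erd\H{o}s theorem for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Darling--Erd\H{o}s problem, at zero and at infinity, for an arbitrary L\'evy process with continuous marginals, normalized by its own marginal distributions. The maximum always lies asymptotically between two Gumbel variables whose centerings differ by a triple logarithm, and both bounds are attained. The same bounds hold for every nondegenerate random walk. We then give a necessary and sufficient condition on the L\'evy measure for the classical limit theorem, with the classical constants. No moments or regular variation are assumed. The main tool is a distribution-free maximal inequality with a sharp constant.
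\end{abstract}

\section{Introduction} \label{s1}

Let $S_n$, $n\geq1$, be the partial sums of i.i.d.~random variables with mean zero and variance one. Write $LT=\log(T\vee e)$ and
\[
A(T)=(2LLT)^{1/2},\qquad B(T)=2LLT+\tfrac12LLLT-\tfrac12\log(4\pi).
\]
The theorem of Darling and Erd\H{o}s \cite{DE} says that, when the third moment is finite,
\begin{equation} \label{DE}
\lim_{n\to\infty}\p\Big(A(n)\max_{k\leq n}S_k/\sqrt k-B(n)\leq x\Big)=\exp(-e^{-x}).
\end{equation}
The exact moment condition for (\ref{DE}) was found by Einmahl \cite{E89}. A finite variance is enough if $\sqrt k$ is corrected by a truncated variance; see \cite{E89} and Dierickx and Einmahl \cite{DiE}. Cs\"org\H{o} et al.~\cite{CSW} treated self-normalized sums in part of the domain of attraction of the normal law.

For distributions close to an $\alpha$-stable law, Bertoin \cite{Bertoin} showed that $\max_{k\leq n}k^{-1/\alpha}S_k$ has a Fr\'echet limit if the right tail is heavy, and a Gumbel limit in completely asymmetric cases with a light right tail. Kevei and Mason \cite{KM} proved the Fr\'echet limit at zero for L\'evy processes whose positive jumps have a tail $x^{-\alpha}\ell(x)$, with $\alpha\in(0,2)$ and $\ell$ super-slowly varying, and are not dominated by the negative jumps. Each of these results starts from a central limit theorem with a normal or stable limit.

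Our aim is to find out what is true for a general L\'evy process $X_t$, $t\geq0$. In general no linear normalization of $X_t$ converges, so we use the one normalization that is always available. Let $\Phi$ be the standard normal distribution function, $F_s$ the distribution function of $X_s$, and
\[
Z_s=\Phi^{-1}(F_s(X_s)).
\]
For Brownian motion $Z_s=X_s/\sqrt s$. For a strictly stable process $Z_s$ is a fixed monotone function of $X_s/s^{1/\alpha}$, so its maximum is equivalent to the one studied in \cite{Bertoin,KM}. Let $I_T$ be either $[1/T,1]$ or $[1,T]$, and consider
\begin{equation} \label{stat}
A(T)\sup_{s\in I_T}Z_s-B(T).
\end{equation}
In Theorem \ref{thm:bounds} we prove that, for every L\'evy process with continuous marginals, (\ref{stat}) lies asymptotically between $G-LLLT$ and $G$ in the stochastic order, where $G$ is a standard Gumbel variable. Brownian motion attains the upper bound, and the stable processes of \cite{KM} attain the lower one. Thus the Gumbel and the Fr\'echet theorems are the two extreme cases of one result. Theorem \ref{thm:walk} gives the same bounds for all nondegenerate random walks.

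In Theorem \ref{thm:DE} we determine exactly when (\ref{stat}) converges to $G$. The condition is explicit in the L\'evy measure. It holds, for example, for all spectrally negative processes, however irregular, and at infinity whenever $\E(X_1\vee0)^2<\infty$. It fails for some processes attracted to the normal law.

Strong approximation is not available in this generality. We use relative entropy instead: conditioning $X_t$ on an event of probability $e^{-v}$ changes the law of a fraction $\delta$ of the increments by an entropy of at most $\delta v$. This observation goes back to Csisz\'ar's work \cite{Csiszar} on conditional limit theorems. The new ingredient is that $1/(1-F_s(X_s))$, suitably truncated, is always close to a supermartingale. Section \ref{s2} contains the notation and Section \ref{s3} the results. The universal bounds are proved in Section \ref{s4}, and the limit theorem in Section \ref{s5}.

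\section{Notation} \label{s2}

Let $X_t$, $t\geq0$, be a L\'evy process with Gaussian variance $\sigma^2$ and L\'evy measure $\Lambda$, and put $\Lp(x)=\Lambda((x,\infty))$. Our only standing assumption is
\begin{equation} \label{cont}
\sigma>0\quad\text{or}\quad\Lambda(\mathbb R)=\infty .
\end{equation}
It excludes just the compound Poisson processes with drift, and it is equivalent to the continuity of each $F_s$, $s>0$; see Sato \cite[Theorem 27.4]{Sato}. It is convenient to work on the exponential scale. Set
\[
\Fb_s(x)=\p(X_s\geq x),\qquad V_s=-\log\Fb_s(X_s),\qquad M_T=\sup_{s\in I_T}V_s .
\]
Each $V_s$ is standard exponential. Since $\Fb_s(x)$ is jointly continuous, $V$ has right-continuous paths. For $v>0$ let $b_s(v)=\min\{x:\Fb_s(x)\leq e^{-v}\}$, so that $\{V_s\geq v\}=\{X_s\geq b_s(v)\}$. Put
\[
u_T=LLT+LLLT .
\]
By Mills' ratio, as $T\to\infty$, uniformly in $|y|\leq2LLLT$,
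\begin{equation} \label{mills}
-\log\left(1-\Phi\left(\frac{B(T)+y}{A(T)}\right)\right)=u_T+y+o(1).
\end{equation}
Therefore in all our limit statements (\ref{stat}) and $M_T-u_T$ are interchangeable.

As in Pruitt \cite{Pruitt}, for $r>0$ let
\[
h(r)=\sigma^2r^{-2}+\int\big(1\wedge(y/r)^2\big)\Lambda(\dd y).
\]
By (\ref{cont}), $h$ decreases strictly and continuously from $\infty$ to $0$. Define $a(s)$ by $s\,h(a(s))=1$, and put
\begin{equation} \label{wf}
w_T(s)=\int_1^{LLT}a(s/z)\,\dd z,\qquad f_T(s)=e^{u_T}\,s\,\Lp(w_T(s)).
\end{equation}
Since $r^2h(r)$ is nondecreasing, for $\lambda\geq1$ and $T$ large
\begin{equation} \label{scale}
\begin{gathered}
a(\lambda s)\geq\sqrt\lambda\,a(s),\qquad w_T(\lambda s)\geq\sqrt\lambda\,w_T(s),\\
a(s/2)\leq w_T(s)\leq a(s)\,LLT .
\end{gathered}
\end{equation}
Let $\mu_T$ be the probability measure $\dd s/(s\log T)$ on $I_T$. Multiplying a set of times by a fixed power of $LLT$ changes its $\mu_T$-measure by $o(1)$.

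We write $\mathcal G_{[s,t]}$ for the $\sigma$-field generated by the increments of the process on $[s,t]$, and $\mathcal F_t=\mathcal G_{[0,t]}$. Unless stated otherwise, $c$ and $C$ are positive absolute constants, which may change from line to line.

\section{Results} \label{s3}

We begin with the maximal inequality.

\begin{theorem} \label{thm:max}
For each $\delta>0$ there exist $u_\delta$ and $C_\delta$, depending only on $\delta$, such that for every L\'evy process satisfying (\ref{cont}), and all $t>0$, $T\geq1$ and $u\geq u_\delta$,
\[
\p\Big(\sup_{t\leq s\leq tT}V_s>u\Big)\leq e^{-u}\big(C_\delta+(1+\delta)\,u\log T\big).
\]
\end{theorem}

\begin{remark}
In other words, an exact one-sided test of small level $p$, applied at every time in $[t,tT]$, $T\geq2$, has overall level at most $(1+o(1))\,p\log(1/p)\log T$, whatever the process. The constant $1$ is attained by Brownian motion. The closest earlier inequality known to us is due to Garivier \cite{Garivier}. It has a similar form, but it requires exponential moments, and it concerns the Chernoff exponent, which is smaller than $V_s$.
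\end{remark}

\begin{theorem} \label{thm:bounds}
For all real $x$, uniformly over all L\'evy processes satisfying (\ref{cont}),
\begin{align}
\liminf_{T\to\infty}\p\Big(A(T)\sup_{s\in I_T}Z_s-B(T)\leq x\Big)&\geq\exp(-e^{-x}), \label{up}\\
\limsup_{T\to\infty}\p\Big(A(T)\sup_{s\in I_T}Z_s-B(T)+LLLT\leq x\Big)&\leq\exp(-e^{-x}). \label{low}
\end{align}
\end{theorem}

\begin{remark}
Neither bound can be improved. For Brownian motion there is equality in (\ref{up}). For the stable subordinator with $\Lp(x)=x^{-\alpha}$ we have $V_s=-\log\Fb_1(X_s/s^{1/\alpha})$ and $\Fb_1(x)\sim x^{-\alpha}$. In this case Theorem 4 of \cite{KM} says precisely that there is equality in (\ref{low}) at zero.
\end{remark}

\begin{remark}
A universal law of the iterated logarithm follows: under (\ref{cont}),
\[
\limsup_{s\downarrow0}Z_s\big/\sqrt{2LL(1/s)}=1\quad\text{a.s.},
\]
and similarly at infinity. For the upper half apply Theorem \ref{thm:max} on the intervals $[e^{-n-1},e^{-n}]$ and use the Borel--Cantelli lemma. The lower half holds because $M_T/LLT\to1$ in probability, hence almost surely along a subsequence.
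\end{remark}

\begin{theorem} \label{thm:walk}
Let $S_n$ be a random walk with an arbitrary nondegenerate step distribution. Put $\Fb_n(x)=\p(S_n\geq x)$ and $Z_n=\Phi^{-1}(1-\Fb_n(S_n))$. Then (\ref{up}) and (\ref{low}) hold with $\max_{1\leq n\leq T}Z_n$ in place of the supremum.
\end{theorem}

The next result is our Darling--Erd\H{o}s theorem.

\begin{theorem} \label{thm:DE}
Assume (\ref{cont}), and let $I_T=[1/T,1]$ for all $T$, or $I_T=[1,T]$ for all $T$. Then
\begin{equation} \label{DElim}
\lim_{T\to\infty}\p\Big(A(T)\sup_{s\in I_T}Z_s-B(T)\leq x\Big)=\exp(-e^{-x})\quad\text{for all real }x
\end{equation}
if and only if
\begin{equation} \label{cond}
\lim_{T\to\infty}\mu_T\{s:f_T(s)>\varepsilon\}=0\quad\text{for all }\varepsilon>0 .
\end{equation}
\end{theorem}

For an $\alpha$-stable process with $1<\alpha\leq2$, $w_T(s)$ is of order $s^{1/\alpha}(LLT)^{1-1/\alpha}$, the scale of the law of the iterated logarithm. Condition (\ref{cond}) says that, for most $s$, a positive jump of size $w_T(s)$ before time $s$ is much less likely than $e^{-u_T}=1/(LT\,LLT)$.

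\begin{corollary} \label{cor:1}
Under (\ref{cont}), the limit (\ref{DElim}) holds in each of the following cases:

(i) at zero and at infinity, if $X$ has no positive jumps;

(ii) at zero, if $\sigma>0$;

(iii) at infinity, if $\int_{(1,\infty)}y^2\Lambda(\dd y)<\infty$.
\end{corollary}

\begin{remark}
Attraction to the normal law does not imply (\ref{DElim}). Let $\sigma=0$, let $\Lambda$ be symmetric, and suppose that $\int_{|y|\leq r}y^2\Lambda(\dd y)=1/\log(1/r)$ for small $r$. For fixed $\gamma\in(0,1)$ and $s\in[1/T,T^{-\gamma}]$, $w_T(s)$ is of order $a(s)\sqrt{LLT}$ and $f_T(s)$ is of order $\log T/\log(1/s)$. Hence (\ref{DElim}) fails at zero. If the truncated second moment is $1/\log\log(1/r)$ instead, then $f_T(s)$ gains a factor $1/LL(1/s)$, and (\ref{DElim}) holds.
\end{remark}

In a domain of attraction the normalization can be made explicit. The following result covers the spectrally negative processes, which are excluded in \cite{KM}. It allows every index $\alpha\in(0,2]$ and every slowly varying function.

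\begin{corollary} \label{cor:2}
Assume that $X$ has no positive jumps and that $\sigma^2+\int_{|y|\leq r}y^2\Lambda(\dd y)$ is regularly varying at zero with index $2-\alpha$, $\alpha\in(0,2]$. Let $\psi^*(x)=\sup_{\theta\geq0}(\theta x-\log\E e^{\theta X_1})$. Then, as $T\to\infty$,
\[
\sup_{1/T\leq s\leq1}s\,\psi^*(X_s/s)-LLT-\tfrac12LLLT+\tfrac12\log(2\pi\alpha)\overset{\mathcal D}{\longrightarrow}G .
\]
\end{corollary}

\section{Proofs of Theorems \ref{thm:max}, \ref{thm:bounds}, and \ref{thm:walk}} \label{s4}

\subsection{Inequalities for general L\'evy processes}

Write $H(\Q|\p)$ for relative entropy, and $H(\Q|\p;\mathcal G)$ for the relative entropy of the restrictions to $\mathcal G$. We use Pinsker's inequality $\|\Q-\p\|_1\leq\sqrt{2H(\Q|\p)}$ and the variational inequality
\begin{equation} \label{DV}
\E_\Q\,\Xi\leq H(\Q|\p)+\log\E e^{\Xi};
\end{equation}
see \cite[Chapter 4]{BLM}. With $\Xi=1_E\log(1/\p(E))$ the latter gives
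\begin{equation} \label{DV2}
\Q(E)\log(1/\p(E))\leq H(\Q|\p)+\log2 .
\end{equation}
Our first lemma is a form of Han's inequality \cite[Chapter 4]{BLM}.

\begin{lemma} \label{l:han}
If $\dd\Q/\dd\p$ is measurable with respect to $\sigma(X_r:r\geq t)$, then for $0\leq s<s'\leq t$
\[
H(\Q|\p;\mathcal G_{[s,s']})\leq\frac{s'-s}{t}\,H(\Q|\p).
\]
\end{lemma}

\noindent\textit{Proof.} Cut $[0,t]$ into $n$ equal intervals. The increment paths on these intervals are i.i.d.~under $\p$ and exchangeable under $\Q$. Let $H_j$ be the relative entropy of $j$ of them. By the chain rule, $H_j-H_{j-1}$ is the mean relative entropy of the conditional law of one path given $j-1$ others. By convexity this is nondecreasing in $j$. Hence $H_j\leq jH_n/n\leq jH(\Q|\p)/n$. Cover $[s,s']$ by at most $n(s'-s)/t+2$ of the intervals and let $n\to\infty$. \qed\medskip

Put $\eta(z)=z\log z-z+1$. For $K>0$ let $[x]_K=(-K)\vee(x\wedge K)$ and
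\begin{equation} \label{etaK}
\eta_K(z)=\int_1^z[\log r]_K\,\dd r=z[\log z]_K-e^{[\log z]_K}+1 ,
\end{equation}
so that $0\leq\eta_K\leq\eta$. For $0<s<t$ and $v>0$ define
\[
g_{s,t,v}(y)=e^v\,\Fb_s(b_t(v)-y).
\]
With $\Delta=X_t-X_s$, the variable $g_{s,t,v}(\Delta)$ is the density of $\p(\,\cdot\,|V_t\geq v)$ on $\mathcal G_{[s,t]}$. By Lemma \ref{l:han},
\begin{equation} \label{ent}
\E\,\eta(g_{s,t,v}(\Delta))\leq v\,(t-s)/t .
\end{equation}

The next lemma is the supermartingale property mentioned in the introduction.

\begin{lemma} \label{l:super}
Let $0<s<t$, and let $k\geq2$ be an integer with $k(t-s)\leq s$. If $K>0$ and $\Fb_s(x)>0$, then
\[
\E\left(e^K\wedge\frac{\Fb_s(x)}{\Fb_t(x+\Delta)}\right)\leq1+\frac{e^K+2}{\sqrt k}.
\]
\end{lemma}

\noindent\textit{Proof.} Write $X_s=\xi_0+\xi_1+\dots+\xi_k$ and $X_t=X_s+\xi_{k+1}$, where the $\xi_i$ are independent and $\xi_1,\dots,\xi_{k+1}$ are distributed as $\Delta$. Let $d=\lceil\sqrt k\rceil$, and split the line into consecutive intervals $U_1<\dots<U_d$ with $\p(\Delta\in U_j)=1/d$. Let $N_j$ and $N_j'$ be the number of terms in $U_j$ among $\xi_1,\dots,\xi_k$ and among $\xi_1,\dots,\xi_{k+1}$, respectively.

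Fix $j\geq2$ and $y\in U_{j-1}$. If $\xi_i\in U_j$ and $X_t-\xi_i\geq x$ for some $i\geq1$, then $X_t\geq x+y$. Therefore, by symmetry and Jensen's inequality,
\[
\begin{split}
\Fb_t(x+y)&\geq\sum_{i=1}^{k+1}\E\left(\frac1{N_j'};\ \xi_i\in U_j,\ X_t-\xi_i\geq x\right)
=\frac{k+1}{d}\,\E\left(\frac{1}{N_j+1};\ X_s\geq x\right)\\
&\geq\frac{k+1}{d}\cdot\frac{\Fb_s(x)}{1+\E(N_j\,|\,X_s\geq x)}.
\end{split}
\]
Since $\sum_jN_j=k$, the event $\{\Delta\notin U_d\}$ contributes at most $(d-1+k)/(k+1)\leq1+2/\sqrt k$ to the expectation in the lemma. Its complement contributes at most $e^K/d$. \qed\medskip

The third lemma will give both of our lower bounds for the maximum. The process and the events in it may depend on $u$.

\begin{lemma} \label{l:poisson}
Fix $\kappa\in(0,1)$ and $\lambda>0$, and let $u\to\infty$. Let $E_i\in\sigma(X_r:s_i\leq r\leq t_i)$ be finitely many events such that
\[
t_i\leq\kappa s_{i+1},\qquad e^{-u}\leq\p(E_i)\leq u^2e^{-u},\qquad\liminf\sum_i\p(E_i)\geq\lambda .
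\]
Then $\limsup\p(\bigcap_iE_i^c)\leq e^{-(1-\kappa)\lambda}$.
\end{lemma}

\noindent\textit{Proof.} After discarding some events we may assume that $\sum_i\p(E_i)\to\lambda$. Alternately keep a group of $\lfloor u\rfloor$ consecutive events and discard $\lceil3\log u/\log(1/\kappa)\rceil$ of them. For a suitable phase of this pattern the discarded probabilities add up to $o(1)$. Let $G_j$ be the union of the $j$th group.

The union $E$ of the events preceding $E_i$ in its group belongs to $\mathcal F_{\kappa s_i}$, and $\p(E)\leq u^3e^{-u}$. Lemma \ref{l:han} and (\ref{DV2}) give
\[
\p(E\,|\,E_i)\leq\frac{\kappa u+\log2}{u-3\log u}=\kappa+o(1).
\]
Thus $(1-\kappa)\lambda-o(1)\leq\sum_j\p(G_j)\leq\lambda+o(1)$. If the $j$th group starts at time $s$, then $E'=\bigcap_{l<j}G_l^c$ belongs to $\mathcal F_{s/u^3}$. Lemma \ref{l:han} and Pinsker's inequality give $|\p(E'|G_j)-\p(E')|\leq1/u$. By induction,
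\[
\p\Big(\bigcap_jG_j^c\Big)\leq\prod_j(1-\p(G_j))+\frac1u\sum_j\p(G_j),
\]
and the lemma follows. \qed

\subsection{A maximal inequality with a remainder term}

For $0<\zeta\leq1/8$ and $u$ large put
\begin{equation} \label{param}
K=\zeta^{-4},\qquad k=\lceil u/\zeta^3\rceil .
\end{equation}
For $t>0$ and $v\in[u-K,u]$, with $s=kt/(k+1)$, define
\[
D(t,v)=1-\frac{k+1}{u}\,\E\,\eta_K\big(g_{s,t,v}(X_t-X_s)\big),\qquad
D(t)=\frac1K\int_{u-K}^uD(t,v)\,\dd v .
\]
By (\ref{ent}), $0\leq D(t,v)\leq1$. The remainder $D$ is needed only for the necessity part of Theorem \ref{thm:DE}.

\begin{proposition} \label{p:max}
There exists $u_0$, depending only on $\zeta$, such that for $u\geq u_0$, $t_0>0$, $t_i=t_0(1+1/k)^i$ and $n\geq1$
\[
\p\Big(\sup_{t_0\leq s\leq t_n}V_s>u+\zeta\Big)\leq e^{-u}\left(2K+\frac{u}{k+1}\sum_{i=1}^n\big(1+C\zeta-D(t_i)\big)\right).
\]
\end{proposition}

\noindent\textit{Proof.} \textbf{Step 1.} We first bound the probability of reaching $u$ on the grid. Put
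\[
\chi(v)=0\vee\frac{v-u+K}{K}\wedge1,\qquad\varphi(y)=\int_{-\infty}^{y\wedge u}\chi(v)e^{v-u}\,\dd v .
\]
Then $\varphi(u)\geq1-1/K$, and for every $s$
\[
\E\varphi(V_s)=Ke^{-u}/2,\qquad\E\chi(V_s)\leq e^{K-u}/K .
\]
Let $\Gamma_v(x,y)=|v-x|\wedge K$ if $v$ lies between $x$ and $y$, and $\Gamma_v(x,y)=0$ otherwise. For $x<u$ we have
\begin{equation} \label{path}
\begin{split}
\varphi(y)-\varphi(x)&=\chi(x)\big(e^{(y\wedge u)-u}-e^{x-u}\big)+\int_x^{y\wedge u}(\chi(v)-\chi(x))e^{v-u}\,\dd v\\
&\leq\chi(x)\big(e^{(y\wedge u)-u}-e^{x-u}\big)+e^{-K}\chi(x)+\frac1K\int_{u-K}^u\Gamma_v(x,y)e^{v-u}\,\dd v .
\end{split}
\end{equation}
Here the term $e^{-K}\chi(x)$ accounts for the range $v<u-K$.

Take $x=V_s$ and $y=V_t$, where $s=t_{i-1}$ and $t=t_i$. The first term on the right of (\ref{path}) vanishes unless $x>u-K$, and then $e^{(y\wedge u)-u}\leq e^{x-u}(e^K\wedge e^{y-x})$. By Lemma \ref{l:super}, on $\{V_s<u\}$ its conditional expectation given $\mathcal F_s$ is at most
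\[
(e^K+2)\,k^{-1/2}\,e^{V_s-u}\,1\{u-K<V_s<u\}.
\]
This variable has mean $(e^K+2)k^{-1/2}Ke^{-u}$, which is at most $e^{-u}/K$ for $u\geq u_0$. The second term also has mean at most $e^{-u}/K$.

For the third term write $g=g_{s,t,v}(\Delta)$. Given $\Delta$, the variable $v-V_s$ has density $e^{z-v}$ on $z<v$, and almost surely $V_t\geq v$ if and only if $v-V_s\leq\log g$. So $v$ lies between $V_s$ and $V_t$ exactly when $v-V_s$ lies between $0$ and $\log g$. Hence
\[
\E\big(\Gamma_v(V_s,V_t)\,|\,\Delta\big)=e^{-v}\int_0^{\log g}[z]_K\,e^z\,\dd z=e^{-v}\eta_K(g).
\]
The third term therefore has mean $e^{-u}(1-D(t))\,u/(k+1)$.

Let $\tau$ be the first $i\geq0$ with $V_{t_i}\geq u$. Sum (\ref{path}) over the steps $i\leq\tau\wedge n$. Note that $\{i\leq\tau\}\in\mathcal F_{t_{i-1}}$, and that the last two terms in (\ref{path}) are nonnegative. Since $2/K\leq4\zeta u/(k+1)$, we obtain
\begin{equation} \label{grid}
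\Big(1-\frac1K\Big)\p(\tau\leq n)\leq\E\varphi(V_{t_{\tau\wedge n}})\leq e^{-u}\left(\frac K2+\frac u{k+1}\sum_{i=1}^n\big(1+4\zeta-D(t_i)\big)\right).
\end{equation}

\noindent\textbf{Step 2.} Now let $t_{i-1}<s<t=t_i$. If $V_s>u+\zeta$ and $V_t<u$, then $b_t(u)-\Delta>X_s$, and so $g_{s,t,u}(\Delta)\leq e^u\Fb_s(X_s)\leq e^{-\zeta}$. As $\eta$ is decreasing on $[0,1]$ and $\eta(e^{-\zeta})\geq\zeta^2/4$, (\ref{ent}) shows that on $\{V_s>u+\zeta\}$
\[
\p(V_t<u\,|\,\mathcal F_s)\leq\frac{4}{\zeta^2}\cdot\frac u{k+1}\leq4\zeta .
\]
Apply this at the first time $s$ in a given finite subset of $[t_0,t_n]$ at which $V_s>u+\zeta$. Letting the subset increase to a dense set containing $t_n$, we get
\[
(1-4\zeta)\,\p\Big(\sup_{t_0\leq s\leq t_n}V_s>u+\zeta\Big)\leq\p(\tau\leq n).
\]
Together with (\ref{grid}) this proves the proposition. \qed

\subsection{Proofs of Theorems \ref{thm:max} and \ref{thm:bounds}}

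Take $t_0=t$ and $n=1\vee\lceil(k+1)\log T\rceil$ in Proposition \ref{p:max}. Then $t_n\geq tT$ and $nu/(k+1)\leq u\log T+1$. Since $D\geq0$, Theorem \ref{thm:max} follows by choosing $\zeta$ small.

Decreasing functions of independent random variables are positively correlated (Harris' inequality; see \cite{EPW}). Approximating by finite sets of times, we see that for compact intervals $I^1,\dots,I^m$ covering $I_T$
\begin{equation} \label{harris}
\p(M_T\leq u)\geq\prod_{j=1}^m\p\Big(\sup_{s\in I^j}V_s\leq u\Big).
\end{equation}
Use $\lceil\log T\rceil$ intervals of the form $[t,et]$, and $u=u_T+x$. By Theorem \ref{thm:max} each factor is at least $1-(1+o(1))ue^{-u}$. Since $ue^{-u}\log T\to e^{-x}$, (\ref{up}) follows from (\ref{mills}).

Next let $u=LLT+x$ and $\kappa\in(0,1)$. Apply Lemma \ref{l:poisson} to the events $\{V_{t_i}>u\}$, where the $t_i$ are the points of a geometric progression with ratio $1/\kappa$ in $I_T$. Their probabilities add up to $e^{-x}/\log(1/\kappa)+o(1)$. Therefore
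\[
\limsup_{T\to\infty}\p(M_T\leq LLT+x)\leq\exp\left(-\frac{1-\kappa}{\log(1/\kappa)}\,e^{-x}\right).
\]
Letting $\kappa\uparrow1$ we get (\ref{low}). None of the estimates depends on the process. \qed

\subsection{Proof of Theorem \ref{thm:walk}}

Assume first that the step distribution is continuous. Lemmas \ref{l:han}--\ref{l:poisson} hold for integer times with the same proofs; in Lemma \ref{l:han} use unit intervals. In the proof of Proposition \ref{p:max} take $t_0\geq u^3$ and $t_{i+1}=t_i+\lfloor t_i/k\rfloor$, and omit $D$. That proof then uses only $k(t_{i+1}-t_i)\leq t_i$, and $(1+o(1))k$ steps multiply the time by $e$. The times $n\leq u^3$ contribute at most $u^3e^{-u}\to0$. This gives (\ref{up}) as before. For (\ref{low}) use $t_0=\lceil(\log T)^3\rceil$ and $t_{i+1}=\lceil t_i/\kappa\rceil$. Both bounds are uniform in the step distribution.

In the general case put $p_n=\Fb_n(S_n)$. Let $p_n^\varepsilon$ be the corresponding variable for $S_n+\varepsilon S_n^*$, where $S^*$ is an independent Gaussian walk. As $\varepsilon\downarrow0$, $p_n^\varepsilon$ converges almost surely to a limit $\widetilde p_n$, and
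\[
p_n-\sup_y\p(S_n=y)\leq\widetilde p_n\leq p_n .
\]
Letting $\varepsilon\downarrow0$ fast enough with $T$, we see by uniformity that both bounds hold for $\widetilde p_n$. In the second bound only the times $n\geq(\log T)^3$ are used. For these $\sup_y\p(S_n=y)=O(n^{-1/2})=o(1/\log T)$, by the Kolmogorov--Rogozin inequality \cite[Chapter 2]{Petrov}. Hence both bounds hold for $p_n$. \qed

\section{Proofs of Theorem \ref{thm:DE} and its corollaries} \label{s5}

\subsection{Processes with small positive jumps} \label{ss:small}

For $\rho>0$ let $J_s$ be the sum of the jumps of $X$ larger than $\rho$ up to time $s$, and put $Y=X-J$. Then $Y$ and $J$ are independent, and $Y$ satisfies (\ref{cont}). Throughout this subsection $R\geq1$ is fixed, $u\to\infty$, and $t$ is a time such that
\begin{equation} \label{H}
\rho=a(t/u^3)\quad\text{satisfies}\quad t\,\Lp(\rho)\leq e^{-4u/5}.
\end{equation}
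All estimates are uniform in such $t$. We show that on $[t,Rt]$ the process $Y$ attains the bound of Theorem \ref{thm:max}.

For $\theta>0$ put $\psi(\theta)=\log\E e^{\theta Y_1}$ and $\Psi(\theta)=\theta\psi'(\theta)-\psi(\theta)$. By the L\'evy--Khintchine formula
\[
\begin{gathered}
\Psi(\theta)=\frac{\sigma^2\theta^2}2+\int_{y\leq\rho}\eta(e^{\theta y})\Lambda(\dd y),\\
\psi(\theta)-2\psi(\theta/2)=\frac{\sigma^2\theta^2}4+\int_{y\leq\rho}(e^{\theta y/2}-1)^2\Lambda(\dd y).
\end{gathered}
\]
For $x\leq1$ both $\eta(e^x)$ and $(e^{x/2}-1)^2$ are comparable to $1\wedge x^2$, and $x^2e^x\leq C(1\wedge x^2)$. Hence for $\theta\rho\leq1$
\begin{equation} \label{comp}
\begin{gathered}
c\,\big(h(1/\theta)-\Lp(\rho)\big)\leq\Psi(\theta)\leq C\,h(1/\theta),\\
\theta^2\psi''(\theta)\leq C\,\Psi(\theta),\qquad\psi(\theta)-2\psi(\theta/2)\geq c\,\Psi(\theta).
\end{gathered}
\end{equation}
The function $\Psi$ is continuous and strictly increasing. By (\ref{scale}), (\ref{H}) and (\ref{comp}), for $s\in[t,Rt]$ and $v\in[1,2u]$ the equation $s\Psi(\theta)=v$ has a unique solution $\theta=\theta(s,v)$, and
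\begin{equation} \label{theta}
a(cs/v)\leq1/\theta(s,v)\leq a(Cs/v),\qquad\rho\,\theta(s,v)\leq C/u .
\end{equation}
Define
\begin{equation} \label{beta}
\beta_s(v)=\min_{\theta>0}\frac{v+s\psi(\theta)}{\theta}=s\psi'(\theta(s,v)).
\end{equation}
Then $\partial_v\beta_s(v)=1/\theta(s,v)$, so $\beta_s$ is increasing and concave. By Chernoff's bound
\begin{equation} \label{chern}
\p(Y_s\geq\beta_s(v))\leq e^{-v}.
\end{equation}
Put $W_r=\theta Y_r-r\psi(\theta)$, and let $\p_\theta$ be the measure with density $e^{W_r}$ up to time $r$. Under $\p_\theta$, $Y$ is a L\'evy process with L\'evy measure $e^{\theta y}1\{y\leq\rho\}\Lambda(\dd y)$. Moreover $W_r$ has mean $r\Psi(\theta)$ and variance $r\theta^2\psi''(\theta)$. Let $b_s^Y(v)$ be defined for $Y$ as $b_s(v)$ is for $X$.

\begin{lemma} \label{l:quant}
Let $u'=u-82\log u$. For $u$ large and $s\in[t,Rt]$ we have $b_s^Y(u)\geq\beta_s(u')$.
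\end{lemma}

\noindent\textit{Proof.} Let $v=u-42\log u$ and $\theta=\theta(s,v)$. Under $\p_\theta$, $W_s$ has mean $v$ and variance $\varsigma^2\leq Cu$. We claim that
\begin{equation} \label{anti}
\p_\theta(|W_s-v|\leq40\log u)\geq1/u .
\end{equation}
If $\varsigma\leq20\log u$ this follows from Chebyshev's inequality. Suppose that $\varsigma>20\log u$. Split the L\'evy measure of $W_s$ at $-2\log u$, and note that $s\Lambda\{y:\theta y<-1\}\leq Cs\Psi(\theta)\leq Cu$. We find that its third absolute moment is at most
\[
2\varsigma^2\log u+Cu\,(2\log u)^3u^{-2}\leq3\varsigma^2\log u .
\]
Apply the Berry--Esseen inequality to $n$ equal increments of $W$ and let $n\to\infty$. It shows that the distribution function of $(W_s-v)/\varsigma$ is within $3\varsigma^{-1}\log u$ of $\Phi$. As $\Phi'\geq0.24$ on $[-1,1]$,
\[
\p_\theta(|W_s-v|\leq20\log u)\geq(9.6-6)\,\varsigma^{-1}\log u\geq1/u .
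\]
This proves (\ref{anti}). Consequently $\p(W_s\geq v-40\log u)\geq e^{-v}u^{-41}>e^{-u}$. On this event, by concavity, $Y_s\geq\beta_s(v)-40\theta^{-1}\log u\geq\beta_s(u')$. \qed

\begin{proposition} \label{p:low}
For $R>1$ put $E_r=\{Y_r\geq b_r^Y(u)\}$. There is a finite set of times $r\in[t,Rt]$ for which
\[
\p\Big(\bigcup_rE_r\Big)\geq(1-o(1))\,ue^{-u}\log R .
\]
\end{proposition}

\noindent\textit{Proof.} \textbf{Step 1.} Let $m=(\log u)^2$ and $n=\lceil u^{1/4}\rceil$. Consider a window $[s,s']\subset[t,Rt]$ with $s'=s(1+m/u)$, and its grid $r_i=s+i(s'-s)/n$, $1\leq i\leq n$. We show that
\begin{equation} \label{window}
\p\Big(\bigcup_{i=1}^nE_{r_i}\Big)\geq(1-o(1))\,me^{-u}.
\end{equation}
Put $g_i=e^u\p(E_{r_i}\,|\,\mathcal G_{[s,s']})$, where the $\sigma$-field refers to $Y$. Given $\mathcal G_{[s,s']}$, each $E_{r_i}$ says that $Y_s$ lies in a certain right half-line. These half-lines are nested, so
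\begin{equation} \label{nest}
\p\Big(\bigcup_iE_{r_i}\Big)=e^{-u}\,\E\max_ig_i .
\end{equation}

Let $\theta=\theta(s',u')$ and $r\in(s,s']$. Since $\theta(r,u')\geq\theta$, Lemma \ref{l:quant} and (\ref{beta}) give $b_r^Y(u)\geq r\psi'(\theta)$. Thus on $E_r$
\[
W_r\geq r\Psi(\theta)=u'r/s'\geq u-2m .
\]
Up to time $r$, the density of $\p(\,\cdot\,|E_r)$ with respect to $\p_\theta$ is $e^{u-W_r}1_{E_r}\leq e^{2m}$, and it is a function of $Y_r$. By Lemma \ref{l:han}, applied to $Y$ under $\p_\theta$, the relative entropy on $\mathcal G_{[s,r]}$ is at most $2m^2/u$. With $\omega_i=W_{r_i}-W_s$, Pinsker's inequality gives $\E|g_i-e^{\omega_i}|\leq2m/\sqrt u$. Hence
\begin{equation} \label{pick}
\E\max_ig_i\geq\E\max_ie^{\omega_i}-o(1).
\end{equation}

The last expectation is of the kind introduced by Pickands \cite{Pickands}, and we estimate it by a change of measure. Under $\p_\theta$, $\omega_i$ is a random walk, and $\omega_n$ has mean $(1+o(1))m$ and variance $O(m)$. By (\ref{theta}) the positive jumps of $W$ are at most $C/u$. So for $\lambda=u^{1/10}$
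\[
\log\E_\theta e^{\lambda\omega_1}\leq\lambda m/n+C\lambda^2m/n\to0 .
\]
It follows that, with $\p_\theta$-probability tending to one, all $n$ steps are at most $u^{-1/20}$. Fix $\gamma\in(0,1)$, and let $\tau_x$ be the first $i$ with $\omega_i>x$. Uniformly in $0<x<\gamma m$,
\[
e^x\,\p(\tau_x\leq n)=\E_\theta\big(e^{x-\omega_{\tau_x}};\ \tau_x\leq n\big)\to1 .
\]
Integrating in $x$ we get $\E\max_ie^{\omega_i}\geq(\gamma-o(1))m$. As $\gamma$ is arbitrary, (\ref{window}) follows from (\ref{nest}) and (\ref{pick}).\smallskip

\noindent\textbf{Step 2.} Place $(1+o(1))\,um^{-1}\log R$ such windows in $[t,Rt]$, separated by gaps with ratio $1+m^{3/4}/u$. They contain fewer than $u^2$ grid points. By (\ref{window}) and Bonferroni's inequality it suffices to show that
\begin{equation} \label{pair}
\p(E_r\cap E_{r'})\leq2u^{-5}e^{-u}
\end{equation}
for grid points $r<r'$ in different windows. For these $(r'-r)/r'\geq m^{3/4}/(2u)$.

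Let $u''=u+5\log u$, and now put $\theta=\theta(r',u')$. By (\ref{chern}), $\p(Y_r\geq\beta_r(u''))\leq u^{-5}e^{-u}$. On $E_{r'}\cap\{Y_r<\beta_r(u'')\}$, Lemma \ref{l:quant} and (\ref{beta}) give
\[
\theta(Y_{r'}-Y_r)\geq\theta\beta_{r'}(u')-\theta\beta_r(u'')\geq(r'-r)\psi(\theta)-87\log u .
\]
The event described by the two ends of this inequality is independent of $E_r$. By Chernoff's bound with exponent $\theta/2$ and by (\ref{comp}), its probability is at most
\[
u^{44}\exp\Big(-\frac{r'-r}2\big(\psi(\theta)-2\psi(\theta/2)\big)\Big)\leq u^{44}e^{-cm^{3/4}}\leq u^{-5}.
\]
This proves (\ref{pair}). \qed

\subsection{Proof of Theorem \ref{thm:DE}: sufficiency}

Assume (\ref{cond}). Fix a real $x$, and $\delta>0$, $R>1$, $\kappa\in(0,1)$. Put $u=u_T+x+\delta$. For a small $\varepsilon>0$, to be chosen below, call $t$ \emph{good} if
\[
f_T(t/z)\leq\varepsilon z\quad\text{for all }1\leq z\leq u^5 .
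\]

\noindent\textbf{Step 1.} Most times are good. Indeed, $f_T(s)/s$ is nonincreasing. So if $f_T(t/z)>\varepsilon z$, then $f_T>\varepsilon/e$ on $[t/(ez^2),t/z]$. On the logarithmic scale this is at least half of the interval $[t/(ez^2),t]$. By the Hardy--Littlewood maximal inequality and (\ref{cond}), the times that are not good lie in a set of $\mu_T$-measure $o(1)$.\smallskip

\noindent\textbf{Step 2.} Let $t$ be good and $\rho=a(t/u^3)$. By (\ref{scale}), $\rho\geq w_T(t/u^5)$. Therefore $t\Lp(\rho)\leq\varepsilon u^{10}e^{-u_T}$, and (\ref{H}) holds. We show that, for a suitable $\varepsilon$ and $T$ large,
\begin{equation} \label{transfer}
\p\big(X_s\geq b_s^Y(u)\big)<e^{-u+\delta},\qquad t\leq s\leq Rt .
\end{equation}
The case that $J$ has no jump up to time $s$ contributes at most $e^{-u}$. Two or more jumps contribute at most $R^2e^{-8u/5}$.

For a single jump, distinguish the smallest integer $j\in[1,u/4]$ with $Y_s<\beta_s(j)$. By (\ref{chern}) the value $j$ has probability at most $e^{1-j}$, and with probability at most $e^{1-u/4}$ there is no such $j$. Since $b_s^Y(u)\geq\beta_s(u/2)$, the contribution of a single jump is at most
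\begin{equation} \label{single}
Re^{1-u/4-4u/5}+\sum_{1\leq j\leq u/4}e^{1-j}\,s\,\Lp\big(\beta_s(u/2)-\beta_s(j)\big).
\end{equation}
Use (\ref{theta}), with $c\leq1$, and the substitution $v=j+(z-1)/5\leq jz$ for $1\leq z\leq LLT$. Together with (\ref{scale}) this gives
\[
\beta_s(u/2)-\beta_s(j)\geq\int_j^{u/2}a(cs/v)\,\dd v\geq\tfrac15\,w_T(cs/j)\geq w_T(t/z_j),\qquad z_j=25j/c .
\]
As $t$ is good, $s\Lp(w_T(t/z_j))\leq R\varepsilon z_j^2e^{-u_T}$. Hence (\ref{single}) is at most $o(e^{-u})+CR\varepsilon e^{-u_T}$. Choosing $\varepsilon$ small in terms of $x$, $\delta$ and $R$, we obtain (\ref{transfer}).\smallskip

\noindent\textbf{Step 3.} Since $X\geq Y$, (\ref{transfer}) shows that $Y_s\geq b_s^Y(u)$ implies $V_s>u_T+x$. By Proposition \ref{p:low}, for every good $t$
\[
\p\Big(\sup_{t\leq s\leq Rt}V_s>u_T+x\Big)\geq(1-o(1))\,\frac{e^{-x-\delta}\log R}{\log T}.
\]
By Theorem \ref{thm:max} this probability is $O(ue^{-u})$. Averaging over the starting point, Step 1 gives a geometric progression with ratio $R/\kappa$ that has $(1-o(1))\log T/\log(R/\kappa)$ good points $t$ with $[t,Rt]\subset I_T$. Lemma \ref{l:poisson}, at the level $u_T+x$, now yields
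\[
\limsup_{T\to\infty}\p(M_T\leq u_T+x)\leq\exp\left(-(1-\kappa)\,e^{-x-\delta}\,\frac{\log R}{\log(R/\kappa)}\right).
\]
Let $R\to\infty$, and then $\kappa,\delta\downarrow0$. Together with (\ref{up}) and (\ref{mills}) this proves (\ref{DElim}). \qed

\subsection{Proof of Theorem \ref{thm:DE}: necessity}

Assume (\ref{DElim}). Fix $\delta\in(0,1/20]$ and put $\zeta=\delta^2$. Let $K$ and $k$ be as in (\ref{param}), with $u=u_T+K$.\smallskip

\noindent\textbf{Step 1.} We show that the remainder in Proposition \ref{p:max} is small at most times. Let $t_i=t_0(1+1/k)^i$ be a grid whose first step contains the left endpoint of $I_T$. Cover $I_T$ by $(1+o(1))\log T$ blocks of $k+1$ steps, and let $\overline D$ be the average of $D(t_i)$ over all these steps. We have $ue^{-u}\log T\to e^{-K}$. So (\ref{harris}) and Proposition \ref{p:max} give, uniformly in $t_0$,
\[
-\log\p(M_T\leq u+\zeta)\leq e^{-K}\big(1+C\zeta-\overline D\big)+o(1).
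\]
By (\ref{DElim}) the left-hand side tends to $e^{-K-\zeta}$. Thus $\overline D\leq C\zeta+o(1)$. Averaging over $\log t_0$, we obtain $\int D\,\dd\mu_T\leq C\delta^2+o(1)$.

Call $t$ \emph{regular} if $D(t)\leq\delta$. The times that are not regular have $\mu_T$-measure at most $C\delta+o(1)$. For each regular $t$ choose $v\in[u_T,u]$ with $D(t,v)\leq\delta$, and put
\[
b=b_t(v),\qquad\Q=\p(\,\cdot\,|X_t\geq b).
\]

\noindent\textbf{Step 2.} Let $t$ be regular, and decompose $X=Y+J$ at any level $\rho$ with $t\Lp(\rho)\leq1$. We claim that for $T$ large, and every event $E\in\sigma(J_r:r\leq t)$ of positive probability,
\begin{equation} \label{cheap}
\Q(E)\log(1/\p(E))\leq2\delta u .
\end{equation}
Cut $[0,t]$ into $k+1$ equal intervals, and let $\Delta_i$ and $\Delta_i^Y$ be the increments of $X$ and $Y$ over them. Put $q=[\log g_{s,t,v}]_K$, where $s=kt/(k+1)$. By (\ref{etaK}) and exchangeability,
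\[
\E_\Q\,q(\Delta_i)-\E e^{q(\Delta_i)}+1=(1-D(t,v))\frac u{k+1}\geq(1-\delta)\frac u{k+1}.
\]
The event $\{\Delta_i\neq\Delta_i^Y\}$ has $\p$-probability at most $1/(k+1)$. By Lemma \ref{l:han} and (\ref{DV2}), its $\Q$-probability is at most $2/\log(k+1)$. Since $|q|\leq K$ and $K$ is fixed,
\[
\E_\Q\,q(\Delta_i^Y)-\log\E e^{q(\Delta_i^Y)}\geq(1-\delta)\frac u{k+1}-o(1).
\]
Apply (\ref{DV}) to $\Xi=\sum_iq(\Delta_i^Y)+1_E\log(1/\p(E))$. The $k+2$ summands are independent under $\p$. As $H(\Q|\p)=v\leq u$ and $k=O(u)$, we get
\[
u\geq(1-\delta)u-o(u)+\Q(E)\log(1/\p(E))-\log2 ,
\]
which gives (\ref{cheap}).\smallskip

\noindent\textbf{Step 3.} Next we prove the crude bound
\begin{equation} \label{crude}
t\,\Lp(6u\,a(t))\leq8e^{-u_T}\quad\text{for regular }t .
\end{equation}
Take $\rho=a(t)$, so that $t\Lp(\rho)\leq th(\rho)=1$. Then $Y_t$ is the sum of three independent terms. The first is a constant $c_t$. The second is the value of a centered L\'evy process with jumps in $[-\rho,\rho]$, and has variance at most $\rho^2$. The third is nonpositive, and vanishes with probability at least $1/e$. Chernoff's and Chebyshev's inequalities give
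\begin{equation} \label{Yt}
\p(Y_t\geq c_t+2u\rho)\leq e^{1-2u},\qquad\p(Y_t\geq c_t-2\rho)\geq1/4 .
\end{equation}

Put $y=b-c_t-2u\rho$, and suppose that $y\geq3u\rho$. By the first inequality in (\ref{Yt}), $\Q(J_t\geq y)\geq1/2$. Hence $\p(J_t\geq y)\geq e^{-4\delta u}$ by (\ref{cheap}). Let $N$ be the number of jumps of $J$ up to time $t$, and $\lambda=\E N\leq1$. By the Cauchy--Schwarz inequality,
\[
\p(J_t\geq y)^2\leq\p(J_{2t}\geq2y)=\E\big(2^Ne^{-\lambda};\ J_t\geq2y\big)\leq\big(e\,\p(J_t\geq2y)\big)^{1/2}.
\]
Since $c_t-2\rho+2y\geq b$, the second inequality in (\ref{Yt}) yields
\[
e^{-v}=\p(X_t\geq b)\geq\tfrac14\,\p(J_t\geq2y)\geq\tfrac14\,e^{-16\delta u-1}.
\]
This is impossible for $T$ large, because $v\sim u$ and $16\delta<1$. Thus $b<c_t+5u\rho$. Now $X_t\geq b$ as soon as $Y_t\geq c_t-2\rho$ and some jump up to time $t$ exceeds $6u\rho$. So $e^{-v}\geq\frac14\cdot\frac12\,t\Lp(6u\rho)$, which proves (\ref{crude}).\smallskip

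\noindent\textbf{Step 4.} Suppose that both $t$ and $t'=t/(36u^5)$ are regular, and now take $\rho=a(t/u^3)$. By (\ref{scale}), $\rho\geq6u\,a(t')$. Hence (\ref{crude}) at $t'$ implies (\ref{H}), and we may use Subsection \ref{ss:small} with $R=1$. Applying (\ref{cheap}) to $E=\{J_t>0\}$, we get
\begin{equation} \label{nojump}
\Q(J_t>0)\leq3\delta .
\end{equation}
In particular $\p(Y_t\geq b)\geq e^{-v}/2$, and so $b\leq\beta_t(u+1)$ by (\ref{chern}).

Let $\theta=\theta(t,1)$. Under $\p_\theta$, $W_t$ has mean $1$ and bounded variance. Chebyshev's inequality and a change of measure give
\[
\p\big(Y_t\geq\beta_t(1)-C/\theta\big)\geq c .
\]
By (\ref{theta}) and (\ref{scale}), and since $u+1\leq2LLT$, there is an absolute constant $C_1\geq2$ such that
\[
\beta_t(u+1)-\beta_t(1)+C/\theta\leq\int_1^{u+1}a(Ct/z)\,\dd z+Ca(Ct)\leq w_T(C_1t).
\]
Note that $w_T(C_1t)\geq\rho$. Therefore $X_t\geq b$ and $J_t>0$ as soon as $Y_t\geq\beta_t(1)-C/\theta$ and some jump up to time $t$ exceeds $w_T(C_1t)$. By independence and (\ref{nojump}),
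\[
c\,t\,\Lp(w_T(C_1t))\leq\p(X_t\geq b,\ J_t>0)\leq3\delta e^{-v}\leq3\delta e^{-u_T}.
\]
That is, $f_T(C_1t)\leq C\delta$. By Step 1 we conclude that
\[
\limsup_{T\to\infty}\mu_T\{s:f_T(s)>C\delta\}\leq C\delta .
\]
Since $\delta$ is arbitrary, (\ref{cond}) follows. \qed

\subsection{Proofs of the corollaries}

\noindent\textit{Proof of Corollary \ref{cor:1}.} In case (i), $f_T=0$. In case (ii) we have $a(s)\geq\sigma\sqrt s$ for all $s$. In case (iii), $a(s)\geq a(1)\sqrt s$ for $s\geq1$, by (\ref{scale}). Let $I_T'$ be $[1/T,1/\log T]$ in case (ii) and $[\log T,T]$ in case (iii). Then $\mu_T(I_T')\to1$, and on $I_T'$ we have $w_T(s)\geq\gamma\sqrt{sLLT}$ for some $\gamma>0$ depending on $X$. Hence
\[
\int_{I_T'}f_T\,\dd\mu_T\leq LLT\int_{I_T'}\Lp\big(\gamma\sqrt{sLLT}\big)\,\dd s .
\]
In case (ii) the right-hand side is at most $\int_{(0,\infty)}\big((y/\gamma)^2\wedge(LLT/\log T)\big)\Lambda(\dd y)$. In case (iii) it is at most $\gamma^{-2}\int_{y>\gamma\sqrt{\log T}}y^2\Lambda(\dd y)$. Both bounds tend to zero, so (\ref{cond}) holds. \qed\medskip

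\noindent\textit{Proof of Corollary \ref{cor:2}.} We use the notation of Subsection \ref{ss:small} with $Y=X$. By Karamata's theorems \cite[Chapter 1]{BGT}, $\psi''$ is regularly varying at infinity with index $\alpha-2$, and $\theta^2\psi''(\theta)\sim\alpha\Psi(\theta)$. For $\operatorname{Re}z>0$ we have $|\psi''(\theta z)|\leq\psi''(\theta\operatorname{Re}z)$. So by Vitali's theorem $\psi''(\theta z)/\psi''(\theta)\to z^{\alpha-2}$ locally uniformly in this half-plane.

Let $v=LLT+\frac12LLLT-\frac12\log(2\pi\alpha)+x$ and $s\leq1/\log T$. Then $\theta=\theta(s,v)\to\infty$ uniformly in $s$. For $\xi$ in a compact set,
\[
\begin{split}
\log\E_\theta e^{i\xi(W_s-v)}&=-s\theta^2\int_0^\xi(\xi-z)\psi''(\theta(1+iz))\,\dd z\\
&=-\alpha v\left(\int_0^\xi(\xi-z)(1+iz)^{\alpha-2}\,\dd z+o(1)\,\xi^2\right).
\end{split}
\]
The last integral is asymptotic to $\xi^2/2$ as $\xi\to0$, and its real part is positive for $\xi\neq0$. Indeed, for $\alpha<2$ the real part is a positive multiple of $\int_0^\infty(1-\cos\xi y)e^{-y}y^{-1-\alpha}\dd y$. By Fourier inversion,
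\[
\sqrt{2\pi\alpha v}\;\E_\theta f(W_s-v)\to\int f(y)\,\dd y
\]
for every continuous integrable $f$ with compactly supported Fourier transform. As in Stone's local limit theorem \cite{Stone}, this extends to $f(y)=e^{-y}1\{y\geq0\}$ by approximation from above and below. Thus, uniformly in $s\leq1/\log T$,
\[
\Fb_s(\beta_s(v))=e^{-v}\,\E_\theta\big(e^{v-W_s};\ W_s\geq v\big)\sim\frac{e^{-v}}{\sqrt{2\pi\alpha v}}\sim e^{-u_T-x}.
\]
By (\ref{beta}), $s\psi^*(X_s/s)>v$ if and only if $X_s>\beta_s(v)$. The times $s\in[1/\log T,1]$ are negligible by Theorem \ref{thm:max}, because $s\psi^*(X_s/s)\leq V_s$. The result now follows from Corollary \ref{cor:1}(i) and (\ref{mills}). \qed

\end{document}
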